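\documentclass[11pt, reqno]{amsart}
\usepackage{geometry, amsmath, amssymb, amsthm}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\del}{\partial}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\numberwithin{equation}{section}

\begin{document}

\title[Infinitely many Stein fillings from one contactomorphism]{Infinitely many Stein fillings in higher dimensions from one contactomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Oba's theorem that, in each dimension $4n-1\geq 7$, infinitely many contact manifolds have Stein fillings of infinitely many homotopy types. The fillings are obtained by attaching handles to the disk cotangent bundle of $S^{1}\times S^{2n-1}$ along the iterates of a link under an explicit contactomorphism.
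\end{abstract}

\subjclass[2020]{Primary 57R17; Secondary 57R65}

\maketitle

\section{Introduction}

How many Stein fillings can a contact manifold have? The standard contact sphere has only one up to diffeomorphism, by the theorem of Eliashberg, Floer and McDuff \cite{McD}. At the other extreme, Ozbagci and Stipsicz \cite{OS} found contact $3$-manifolds with infinitely many, using Lefschetz fibrations and relations among Dehn twists.

The first such examples in higher dimensions are due to Oba \cite{Oba}. He transported quasipositive braid factorizations to the symplectic mapping class group of the $A_{4}$-Milnor fiber and studied the resulting Lefschetz fibrations. Lazarev \cite{La} later obtained arbitrarily large finite families of fillings by surgery. Zhou \cite{Zh} gave the simplest proof of infinitude known to us, which works in every odd dimension greater than one. His fillings are bundles over a one-holed torus whose fiber is a plumbing of cotangent bundles of spheres. His argument relies on a theorem that produces Weinstein fillings of spinal open books from such bundles, on Dehn--Seidel twists, and on the Picard--Lefschetz formula.

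We give a more elementary proof of the following result, which is \cite[Theorem 1.1]{Oba}.

\begin{theorem}\label{main theorem}
Let $n\geq 2$. There are closed Stein fillable contact manifolds $(M_{l},\xi_{l})$, $l\in\Z_{\geq0}$, of dimension $4n-1$ with the following properties:
\begin{enumerate}
\item for every $l$, the Stein fillings of $(M_{l},\xi_{l})$ realize infinitely many homotopy types;
\item if $l\neq l'$, then $(M_{l},\xi_{l})$ is not contactomorphic to $(M_{l'},\xi_{l'})$.
\end{enumerate}
\end{theorem}

Our $M_{l}$ is simply connected with $H_{2}(M_{l})\cong\Z^{l}$, and for each $k\geq0$ it has a Stein filling $W_{k,l}$ with $H_{2n-1}(W_{k,l})\cong\Z/k\Z$. The proof comes down to two computations with the map
$$
(t,x,y)\longmapsto \bigl(t,\ y,\ 2(x\cdot y)y-x\bigr)
$$
of $S^{1}\times S^{2n-1}\times S^{2n-1}$, the unit cotangent bundle of $S^{1}\times S^{2n-1}$. The map is isotopic to a contactomorphism, and its $k$-th power sends a cotangent sphere to a sphere that represents $k$ times a generator in the homology of the base. Attaching a handle along these spheres changes the filling but not its contact boundary. From symplectic topology we quote only that disk cotangent bundles are Stein and that Stein handles can be attached. We use no open books, Lefschetz fibrations, Dehn twists or Picard--Lefschetz theory.

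Two ingredients come from earlier work. The scheme of attaching a handle along the iterates of a Legendrian under a contactomorphism was used in dimension three by Ozbagci \cite{Oz}. He works on the unit cotangent bundle of the Klein bottle, in one version with strict contactomorphisms isotopic to Luttinger twists. The map displayed above is one of the gluing maps in Nemirovski's generalized Luttinger surgery \cite[Section 2]{Ne}, where its action on homology is also found. What we add is a short argument, valid in all dimensions, that corrects this map to a contactomorphism, and the observation that Theorem \ref{main theorem} follows. For the $3$-torus, contactomorphisms of this kind go back to Eliashberg and Polterovich \cite{EP}.

Section \ref{section: handles} states the two facts that we quote and sets up coordinates. In Section \ref{section: construction} we carry out the two computations, prove Theorem \ref{main theorem}, and comment on the construction.

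\section{Stein handles and cotangent bundles}\label{section: handles}

\subsection{Contact surgery and Stein handles}\mbox{}

Homology is taken with integer coefficients, and contactomorphisms preserve coorientations. A \textit{Stein filling} of a contact manifold is a Stein domain whose boundary, with its field of complex tangencies, is contactomorphic to that manifold.

An \textit{isotropic link} $\Lambda$ in a contact manifold $(N,\eta)$ is a finite union of disjoint, embedded, parametrized spheres tangent to $\eta$. A \textit{framing} is a trivialization of the conformal symplectic normal bundle $(T\Lambda)^{\perp}/T\Lambda$ over each component. For a Legendrian sphere this bundle has rank zero. For a circle it is always trivial, since the symplectic group is connected.

Contact surgery along a framed isotropic link produces a contact manifold $(N,\eta)_{\Lambda}$; see \cite{We} or \cite[Section 6.2]{Ge}. The operation uses only the contact structure near $\Lambda$ and the framing. Hence any contactomorphism $g$ of $(N,\eta)$ induces a contactomorphism
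\begin{equation}\label{eqn: natural}
(N,\eta)_{\Lambda}\cong (N,\eta)_{g(\Lambda)},
\end{equation}
where the parametrizations and the framing are carried along by $g$.

\begin{theorem}[Eliashberg \cite{El}, Weinstein \cite{We}; see {\cite[Chapters 11 and 13]{CE}}]\label{theorem: standard}
\mbox{}
\begin{enumerate}
\item[(a)] The unit disk cotangent bundle of a closed Riemannian manifold admits the structure of a Stein domain inducing the canonical contact structure on its boundary.
\item[(b)] Let $W$ be a Stein domain of real dimension at least $6$ with contact boundary $(N,\eta)$, and let $\Lambda\subset N$ be a framed isotropic link. Attach to $W$ a $(j+1)$-handle along each $j$-dimensional component of $\Lambda$, as prescribed by the framing. The resulting manifold admits the structure of a Stein filling of $(N,\eta)_{\Lambda}$.
\end{enumerate}
\end{theorem}

\subsection{The cotangent bundle of $S^{1}\times S^{m}$}\mbox{}

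Put $m=2n-1$, so that $m$ is odd and $m\geq3$. Let $S^{1}=\R/\Z$, and let $S^{m}\subset\R^{m+1}$ be the unit sphere. A covector at $(t,x)\in S^{1}\times S^{m}$ has the form $u\,dt+p\cdot dx$ with $u\in\R$ and $p\perp x$. We record it by the single vector $y=p+ux\in\R^{m+1}$. Then $u=x\cdot y$ and $|y|^{2}=u^{2}+|p|^{2}$. Also $p\cdot dx=y\cdot dx$, because $x\cdot dx=0$. The unit disk cotangent bundle and its $(4n-1)$-dimensional boundary are therefore
$$
D=S^{1}\times S^{m}\times D^{m+1},\qquad Y=S^{1}\times S^{m}\times S^{m},
$$
with coordinates $(t,x,y)$. The canonical contact structure $\xi$ on $Y$ is the kernel of
$$
\alpha=y\cdot dx+u\,dt,\qquad u=x\cdot y .
$$

Fix $e\in S^{m}$. By the K\"unneth formula, $H_{m}(Y)$ is free on the classes
$$
a=[\{0\}\times S^{m}\times\{e\}],\qquad b=[\{0\}\times\{e\}\times S^{m}].
$$
The inclusion $Y\subset D$ sends $a$ to a generator of $H_{m}(D)\cong\Z$ and sends $b$ to zero.

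\section{Construction}\label{section: construction}

\subsection{A contactomorphism of $(Y,\xi)$}\mbox{}

For $y\in S^{m}$ let $r_{y}(x)=2(x\cdot y)y-x$. This is the orthogonal map that fixes $y$ and equals $-1$ on $y^{\perp}$. Thus
$$
\Psi(t,x,y)=\bigl(t,\ y,\ r_{y}(x)\bigr)
$$
defines a diffeomorphism of $Y$.

\begin{lemma}\label{lemma: contact}
$\Psi$ is isotopic to a diffeomorphism $\psi$ with $\psi^{*}\alpha=\alpha$.
\end{lemma}

\begin{proof}
We have $u\circ\Psi=y\cdot(2uy-x)=u$. Since $y\cdot dy=0$ on $Y$, it follows that
$$
\Psi^{*}\alpha=(2uy-x)\cdot dy+u\,dt=-x\cdot dy+u\,dt=\alpha-du .
$$
We remove the term $du$ by a flow. Let $R$ be the Reeb vector field of $\alpha$. From $\iota_{\del_{t}}d\alpha=-du$ we get $du(R)=-d\alpha(\del_{t},R)=0$. Hence the vector field $X=uR-\del_{t}$ satisfies
$$
\alpha(X)=0,\qquad \iota_{X}d\alpha=du,\qquad du(X)=0 .
$$
By Cartan's formula $\mathcal{L}_{X}\alpha=du$. So the flow $\phi_{s}$ of $X$ preserves $u$ and satisfies $\phi_{s}^{*}\alpha=\alpha+s\,du$. The map $\psi=\Psi\circ\phi_{1}$ is isotopic to $\Psi$, and $\psi^{*}\alpha=\phi_{1}^{*}(\alpha-du)=\alpha$.
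\end{proof}

\begin{lemma}\label{lemma: homology}
For every $k\geq0$ we have $\psi^{k}_{*}(b)=b+k(a+b)$ in $H_{m}(Y)$.
\end{lemma}

\begin{proof}
The map $\Psi$ fixes the diagonal sphere $\{(0,x,x)\}$ pointwise, so $\Psi_{*}(a+b)=a+b$. Next, $\Psi(0,x,e)=(0,e,r_{e}(x))$ and $\det r_{e}=(-1)^{m}=-1$, so $\Psi_{*}(a)=-b$. Subtracting gives $\Psi_{*}(b)=b+(a+b)$. Since $\psi_{*}=\Psi_{*}$, the formula follows by induction on $k$.
\end{proof}

\subsection{Proof of Theorem \ref{main theorem}}\mbox{}

Given $l\geq0$, choose distinct unit vectors $y_{0},\dots,y_{l}$ orthogonal to $e$, and set
$$
F=\{0\}\times\{e\}\times S^{m},\qquad \gamma_{j}=S^{1}\times\{-e\}\times\{y_{j}\}\quad(0\leq j\leq l).
$$
These spheres are disjoint. The form $\alpha$ vanishes on $F$, where $t$ and $x$ are constant, and on $\gamma_{j}$, where $x$ is constant and $u=0$. Choose framings of the circles. We obtain a framed isotropic link $\Lambda_{l}=F\cup\gamma_{0}\cup\dots\cup\gamma_{l}$, and we define
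$$
(M_{l},\xi_{l})=(Y,\xi)_{\Lambda_{l}} .
$$
For $k\geq0$, let $W=W_{k,l}$ be the result of attaching handles to $D$ along $\psi^{k}(\Lambda_{l})$. By Lemma \ref{lemma: contact} and Theorem \ref{theorem: standard}, it is a Stein filling of $(Y,\xi)_{\psi^{k}(\Lambda_{l})}$. By (\ref{eqn: natural}), it is therefore a Stein filling of $(M_{l},\xi_{l})$ for every $k$.

We have attached one handle of index $m+1\geq4$ and $l+1$ handles of index $2$. So the only nonzero relative homology groups are $H_{m+1}(W,D)\cong\Z$ and $H_{2}(W,D)\cong\Z^{l+1}$, and the boundary maps are given by the classes of the attaching spheres. By Lemma \ref{lemma: homology}, the sphere $\psi^{k}(F)$ represents $k$ times a generator of $H_{m}(D)\cong\Z$. The exact sequence
$$
H_{m+1}(W,D)\xrightarrow{\ k\ }H_{m}(D)\longrightarrow H_{m}(W)\longrightarrow 0
$$
gives
$$
H_{2n-1}(W_{k,l})\cong\Z/k\Z .
$$
For fixed $l$, the fillings $W_{k,l}$, $k\geq 0$, thus have distinct homotopy types. This proves (1).

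Each $\gamma_{j}$ generates $\pi_{1}(Y)\cong\pi_{1}(D)\cong\Z$, and hence so does $\psi^{k}(\gamma_{j})$. It follows that $W$ is simply connected. Since $H_{2}(D)=0$, the exact sequence
$$
0\longrightarrow H_{2}(W)\longrightarrow\Z^{l+1}\longrightarrow H_{1}(D)\cong\Z\longrightarrow0
$$
gives $H_{2}(W)\cong\Z^{l}$. The $4n$-manifold $W$ has a handle decomposition with indices at most $2n$. Dually, it is built from its boundary by attaching handles of index at least $2n\geq4$. Therefore $M_{l}$ is simply connected and
$$
H_{2}(M_{l})\cong H_{2}(W)\cong\Z^{l}.
$$
Distinct values of $l$ give manifolds that are not even homotopy equivalent. This proves (2). \qed

\subsection{Remarks on Theorem \ref{main theorem}}\mbox{}

In our coordinates, the two maps that generate Nemirovski's gluing maps \cite[Section 2]{Ne} are
$$
f(t,x,y)=(-t,\,y,\,-x),\qquad \tau(t,x,y)=(-t,\,x,\,y-2ux),
$$
and $\Psi=\tau\circ f$. Lemma \ref{lemma: homology} can also be read off from his formulas for $f_{*}$ and $\tau_{*}$. The filling $W_{k,l}$ arises from $W_{0,l}$ by cutting out $D$ and regluing it by a power of $\psi$, which is a Luttinger surgery along the zero section. Oba observed in \cite[Section 3.4]{Oba} that his fillings also differ by surgery along a Lagrangian $S^{1}\times S^{2n-1}$. Here that surgery is the starting point, so no fibration is needed to produce the Lagrangian.

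Lemma \ref{lemma: contact} holds for all $m$, but Lemma \ref{lemma: homology} needs $m$ to be odd. For even $m$, the map $\psi_{*}$ interchanges $a$ and $b$ and has order two. Our argument therefore does not recover Zhou's examples \cite{Zh} in dimension $4n+1$. The fillings $W_{k,l}$ are still defined in that case, which suggests the following analogue of questions in \cite{Oba, Zh}.

\begin{question}
For even $m\geq 2$ and fixed $l$, do the Stein fillings $W_{k,l}$ fall into infinitely many symplectic deformation classes?
\end{question}

\end{document}
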